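\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{assum}[theorem]{Assumption}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Or}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\sc Locating the solitons of a KdV soliton gas:\\[2mm] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

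\vspace{0.5cm}

Doyon has assigned positions to the solitons of a Korteweg--de Vries (KdV) multi-soliton field, and proved that in a large gas the field in a mesoscopic cell is that of the solitons positioned in the cell. Formulas for cell averages of local observables and for weak limits of conserved densities follow. We give a short, self-contained proof of these theorems. Around any observation point the tau function can be taken to be $\det(1+M)$, where $M$ is a real matrix with non-negative symmetric part. The inverse of $1+M$ then has norm at most one, the derivatives of the field are traces of fixed polynomials in this inverse and a diagonal matrix, and discarding distant solitons is a small perturbation of $M$. A convexity argument, adapted from the theory of Leja points, bounds the entries of $M$. The outcome is one inequality, valid for every multi-soliton field. It gives Doyon's theorems with smaller exponents, and shows that his theorem on the local form of the field needs no density assumption.

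\tableofcontents

\section{Introduction}

{\em KdV solitons---} An $N$-soliton solution of the KdV equation
\begin{equation}
	\p_t u+6u\,\p_x u+\p_x^3u=0
\end{equation}
splits into $N$ travelling bumps at large times. At finite times and finite density the bumps overlap and cannot be told apart. The kinetic theory of soliton gases \cite{Zakharov,El} nevertheless works with a density of solitons in space, and so presupposes that each soliton is somewhere.

\medskip\noindent
{\em Quasiparticles and fluid-cell projections---} Doyon \cite{Doyon} gave this a precise meaning. He constructed explicit positions, the {\em KdV rods}, and a projection that removes from the field all solitons positioned outside a given interval. His {\em quasiparticle criterion} asks that the projected field agree with the original one inside the interval and vanish outside, apart from thin boundary layers. His main technical theorem \cite[Thm 4.9]{Doyon} compares the two fields near a point. From it he derives the criterion, and then his main theorems on fluid-cell means and weak limits \cite[Thms 4.15, 4.16]{Doyon}.

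\medskip\noindent
{\em Results---} We prove these three theorems in their general form, together with the corollaries that connect them. Everything follows from one inequality at fixed $N$, Theorem \ref{main}, which has two ingredients.
\begin{enumerate}
\item The tau function centred at an observation point is a determinant $\det(1+M)$ with $\|(1+M)^{-1}\|\le1$. Removing solitons is then an application of Taylor's formula (Lemmas \ref{lemdet}--\ref{lemremove}).
\item The contracted distances, which govern the entries of $M$, are never very negative (Lemma \ref{lemdist}).
\end{enumerate}
Only definitions are taken from \cite{Doyon}. The outside facts used are Cauchy's determinant and the classical values \eqref{trace} of the conserved quantities.

\medskip\noindent
{\em Literature remarks---} We know of no proof of these theorems other than that of \cite{Doyon}, which expands the tau function into $2^N$ terms and bounds a logarithmic energy in each. The idea of recentring the tau function according to the side on which each rod lies is Doyon's, and the principal minors of our $M$ are the terms of his centred form. The expansion in minors is familiar from Lax and Levermore \cite{LL}. Recentring is an instance of the principal pivot transform \cite{Tsatsomeros}, and is akin to the flipping of poles in Riemann--Hilbert problems \cite{DKKZ}. Matrices with the block structure of $M$ are well known in the theory of determinantal processes, where they arise from the particle--hole involution \cite{Olshanski,BS}. The Riccati equation \eqref{riccati} is also known, see \cite[Sec.~2]{BD}, and so are $N$-independent bounds on reflectionless potentials, see \cite{Lundina,HMR}.

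The proof of Lemma \ref{lemdist} adapts the two-point averaging by which Andrievskii and Nazarov \cite[Lemma 2]{AN} bound Lebesgue constants of real Leja points. Pouchol \cite{Pouchol} has put their argument in probabilistic language. It is relevant here because rods, like Leja points, are chosen greedily. A different way of locating solitons, through Lax eigenfunctions, is pursued in \cite{Aggarwal} for the Toda lattice and in \cite{BCSR} for KdV.

\medskip\noindent
{\em Organisation of the paper---} Section \ref{secstatement} sets up the problem and states the main inequality. Section \ref{sectools} contains the four lemmas, and Section \ref{secresults} the large-$N$ theorems. These are compared with the statements of \cite{Doyon} in Section \ref{secdisc}. The remaining proofs are in Section \ref{secproofs}, and Section \ref{secconclu} closes the paper.

\medskip\noindent
{\em Notation---} Vectors are in boldface, $\bs a_s=(a_i)_{i\in s}$, and $\dist(x,\bs x)=\min_j|x-x_j|$. The Euclidean operator norm is $\|\cdot\|$. We set $\sgn(0)=1$. Numbered statements of \cite{Doyon} refer to its revised version, the one based on KdV rods.

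\section{Statement of the problem and the main inequality}\label{secstatement}

\subsection{Background: multi-soliton fields and conserved densities}

Fix spectral parameters $0<\chi_1<\dots<\chi_N$ and impact parameters $\bs y\in\R^N$. Put $v_i=4\chi_i^2$ and, for $i\ne j$,
\begin{equation}
	g(p,q)=\log\frac{p+q}{|p-q|},\qquad
	g_{ij}=g(\chi_i,\chi_j)>0,\qquad
	\varphi_{ij}=-\frac{g_{ij}}{\chi_i},\qquad
	\ell=\max_{i\neq j}g_{ij},
\end{equation}
with $\ell=0$ if $N=1$. The $\varphi_{ij}$ are the two-body scattering shifts. The $N$-soliton field $u=u_{\bs\chi,\bs y}$ is \cite{GGKM}
\begin{equation}\label{field}
	u(x,t)=2\p_x^2\log\det\Big[\delta_{ij}\,\re^{2\chi_i(x-X_i^+-v_it)}
	+\frac{2\sqrt{\chi_i\chi_j}}{\chi_i+\chi_j}\Big],\qquad
	X_i^\pm=y_i\mp\frac12\sum_{j\ne i}\varphi_{ij}.
\end{equation}
It is a Schwartz function of $x$. The field with no solitons is $0$, and $t=0$ whenever time is not shown.

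The $k$th conserved density $\mathtt P_k[u]$ is a polynomial in $u,\p_xu,\ldots$ without constant term. It is normalised so that on multi-soliton fields \cite{GGKM,ZF}
\begin{equation}\label{trace}
	\int_\R\dd x\,\mathtt P_k[u](x)=\sum_i\chi_i^{2k+1},\qquad k=0,1,2,\ldots
\end{equation}

\subsection{KdV rods and fluid-cell projections}\label{ssecrods}

Call $\bs x\in\R^N$ a {\em rod vector} for $(\bs\chi,\bs y)$ if its entries are distinct and
\begin{align}
	y_i&=x_i+\frac12\sum_{j\neq i}\sgn(x_i-x_j)\varphi_{ij}
	&&\text{for all } i,\label{sbe}\\
	x_i-x_k&\ge\sum_{j:\,x_k\le x_j<x_i}|\varphi_{ij}|
	&&\text{whenever } x_k<x_i.\label{sep}
\end{align}
Eqs.~\eqref{sbe} are the semiclassical Bethe equations \cite{DHY}.

Doyon's positions are produced as follows. Start from $z_i=X_i^-$. Among the solitons not yet placed take one, $k$, with the smallest $z_k$, breaking ties by the smallest $\chi_k$. Set $x_k=z_k$, increase each remaining $z_i$ by $|\varphi_{ik}|$, and repeat. The positions come out in strictly increasing order, so $x_i=X_i^-+\sum_{j:x_j<x_i}|\varphi_{ij}|$, which is \eqref{sbe}. If $x_k<x_i$, then $z_i\geq x_k$ at the moment $k$ is chosen, and from then on $z_i$ increases by the right-hand side of \eqref{sep}. Thus these positions form a rod vector. Below, $\bs x$ is any rod vector.

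Given a {\em fluid cell} $I=[I_-,I_+]$, with $I_-\le I_+$, let $s$, $s_+$, $s_-$ be the sets of $i$ with $x_i\in I$, $x_i>I_+$, $x_i<I_-$ respectively. The {\em fluid-cell projection} of $u$ is
\begin{equation}\label{proj}
	u'=u_{\bs\chi_s,\bs y'},\qquad
	y_i'=y_i+\frac12\sum_{j\in s_+}\varphi_{ij}-\frac12\sum_{j\in s_-}\varphi_{ij}\quad(i\in s).
\end{equation}
The shift cancels the terms $j\notin s$ of \eqref{sbe}, and \eqref{sep} passes to subsets. Hence $\bs x_s$ is a rod vector for $(\bs\chi_s,\bs y')$.

The {\em contracted distance} from soliton $i$ to an observation point $x_*$ is
\begin{equation}\label{D}
	D_i(x_*)=|x_i-x_*|-\sum_{j:\ x_*\le x_j<x_i\ \text{or}\ x_i<x_j<x_*}|\varphi_{ij}|.
\end{equation}
It can be negative. The sum runs exactly over those $j\ne i$ for which $\sgn(x_j-x_*)\neq\sgn(x_j-x_i)$. Therefore \eqref{sbe} gives
\begin{equation}\label{DX}
	D_i(x_*)=\sgn(x_i-x_*)\big(X_i(x_*)-x_*\big),\qquad
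	X_i(x_*):=y_i+\frac12\sum_{j\ne i}\sgn(x_j-x_*)\varphi_{ij}.
\end{equation}

\subsection{How the rods control the field}

\begin{theorem}[Main inequality]\label{main}
For all integers $n,m\ge0$ there is a constant $c_{n,m}$, depending on nothing else, with the following property. For every $N,\bs\chi,\bs y$, every rod vector $\bs x$, every fluid cell $I$, every $x_*\in I$ and all $x,t\in\R$,
\begin{equation}\label{mainineq}
	\big|\p_x^n\p_t^m(u-u')(x,t)\big|\le c_{n,m}\,\chi_N^{\,n+3m+2}N^3
	\exp\Big(10\ell+4\rho-2\min_{i:\,x_i\notin I}\chi_iD_i(x_*)\Big),
\end{equation}
where $\rho=\chi_N|x-x_*|+4\chi_N^3|t|$.
\end{theorem}

If no soliton is removed, both sides are zero. The proof is in Section \ref{ssecproofmain}.

\section{Tau functions and soliton positions}\label{sectools}

\subsection{The centred determinant}

Choose any signs $\bs\sigma\in\{\pm1\}^N$ and define
\begin{equation}\label{data}
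	k_i=\sigma_i\chi_i,\quad
	X_i=y_i+\frac12\sum_{j\ne i}\sigma_j\varphi_{ij},\quad
	\Phi_i=\re^{k_i(x-X_i-v_it)},\quad
	\Omega_{ij}=\frac{2\sigma_i\sqrt{\chi_i\chi_j}}{k_i+k_j}.
\end{equation}
Let $K=\diag(k_i)$, $\Phi=\diag(\Phi_i)$ and $M=\Phi\Omega\Phi$.

\begin{lemma}[Centred determinant]\label{lemdet}
For every choice of signs, $u=2\p_x^2\log\det(1+M)$.
\end{lemma}

\begin{proof}
By Cauchy's determinant formula, the principal minor of $\Omega$ on a set $r$ is
\begin{equation}\label{cauchy}
	\det\Omega_r=\prod_{i,j\in r,\ i<j}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2
	=\exp\Big(-\sum_{i,j\in r,\ i\ne j}\sigma_i\sigma_jg_{ij}\Big).
\end{equation}
Multiplying by $\prod_{i\in r}\Phi_i^2$ gives
\[
	\log\det M_r=2\sum_{i\in r}k_i(x-y_i-v_it)+\sum_{i\in r,\ j\notin r}\sigma_i\sigma_jg_{ij}.
\]
This is the change in
\[
	H(\bs\sigma)=-\sum_i\sigma_i\chi_i(x-y_i-v_it)-\frac12\sum_{i<j}\sigma_i\sigma_jg_{ij}
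\]
when the signs in $r$ are reversed. Hence $\det(1+M)=\sum_r\det M_r=\re^{-H(\bs\sigma)}\sum_{\bs\sigma'}\re^{H(\bs\sigma')}$. As $H$ is affine in $x$, the function $\p_x^2\log\det(1+M)$ does not depend on $\bs\sigma$. When all signs are $-1$, $\det(1+M)$ is $\det\Phi^2$ times the determinant in \eqref{field}, and $\log\det\Phi^2$ is affine in $x$.
\end{proof}

\begin{lemma}[The resolvent]\label{lemres}
Replace each $\Phi_i$ by $\theta_i\Phi_i$, with arbitrary real constants $\theta_i$. Then $\det(1+M)\ge1$. With $R=(1+M)^{-1}$ and $w=2\p_x^2\log\det(1+M)$, the following hold.
\begin{itemize}
\item[(a)] $\|R\|\le1$.
\item[(b)] $\p_x^n\p_t^mw=\tr p_{n,m}(K,R)$, where $p_{n,m}$ is a non-commutative polynomial depending only on $n,m$. Each of its words contains $K$ exactly $n+3m+2$ times.
\item[(c)] $|\p_x^nw|\le(n+1)!\,(4\chi_N)^{n+2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The principal minors of $M$ are non-negative by \eqref{cauchy}, so $\det(1+M)\geq1$.

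(a) If $\sigma_i\ne\sigma_j$, then $\Omega_{ij}=2\sqrt{\chi_i\chi_j}/(\chi_i-\chi_j)=-\Omega_{ji}$. If $\sigma_i=\sigma_j$, then $\Omega_{ij}=2\sqrt{\chi_i\chi_j}/(\chi_i+\chi_j)$. So for $\bs\xi\in\R^N$,
\[
	\bs\xi\cdot\Omega\bs\xi=2\sum_{\pm}\int_0^\infty\dd z\,
	\Big(\sum_{i:\,\sigma_i=\pm1}\sqrt{\chi_i}\,\xi_i\,\re^{-\chi_iz}\Big)^2\ge0.
\]
Thus $\bs\xi\cdot(1+M)\bs\xi\ge|\bs\xi|^2$, and $|(1+M)\bs\xi|\ge|\bs\xi|$.

(b) We have $\p_xM=KM+MK$ and $\p_tM=-4(K^3M+MK^3)$. Using $\p R=-R(\p M)R$ and $MR=RM=1-R$, we get
\begin{equation}\label{riccati}
	\p_xR=2RKR-KR-RK,\qquad \p_tR=-4\,(2RK^3R-K^3R-RK^3).
\end{equation}
Also $\p_x\log\det(1+M)=\tr(R\,\p_xM)=2\tr\big(K(1-R)\big)$, so $w=-4\,\p_x\tr(KR)$. Now apply \eqref{riccati} repeatedly.

(c) The matrix $\p_xM$ has entries $2\sigma_i\sqrt{\chi_i}\,\Phi_i\cdot\sqrt{\chi_j}\,\Phi_j$. Hence $\p_xR$ has rank at most one, and by \eqref{riccati} its norm is at most $4\chi_N$. By induction from \eqref{riccati}, $K\p_x^nR$ is a sum of at most $4^nn!$ signed words, each with $n+1$ letters $K$ and at most $n+1$ letters $R$. One more derivative gives at most $4^n(n+1)!$ products that contain a factor $\p_xR$. Each has rank at most one, so its trace is bounded by its norm, which is at most $4\chi_N^{n+2}$. The claim follows from $\p_x^nw=-4\,\p_x\tr(K\p_x^nR)$.
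\end{proof}

\subsection{Removing solitons}

\begin{lemma}[Removal]\label{lemremove}
Fix signs $\bs\sigma$ and a proper subset $s$ of the solitons. Define $u'$ by \eqref{proj} with $s_\pm=\{j\notin s:\sigma_j=\pm1\}$. Then at every $(x,t)$,
\[
	|\p_x^n\p_t^m(u-u')|\le c_{n,m}\,\chi_N^{\,n+3m+2}\,N\varepsilon^2,\qquad
	\varepsilon:=N\re^{\ell}\,\max\{1,\Phi_1,\dots,\Phi_N\}\,\max_{i\notin s}\Phi_i,
\]
where $c_{n,m}$ depends only on $n,m$.
\end{lemma}

\begin{proof}
In Lemma \ref{lemres} take $\theta_i=1$ for $i\in s$ and $\theta_i=\theta\in[-1,1]$ for $i\notin s$. Let $h(\theta)=\p_x^n\p_t^mw$ at the given point. At $\theta=1$ we have $w=u$. At $\theta=0$ only the $s\times s$ block of $M$ survives. For $i\in s$,
\[
	X_i=y_i'+\frac12\sum_{j\in s,\ j\neq i}\sigma_j\varphi_{ij},
\]
so this block is the matrix $M$ of the data $(\bs\chi_s,\bs y',\bs\sigma_s)$, and $w=u'$ by Lemma \ref{lemdet}. The function $h$ is even, since $\det(1+M)=\det(1+\Omega\Phi^2)$. Therefore $|h(1)-h(0)|\le\frac12\max|\ddot h|$, where a dot denotes $\p_\theta$.

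We have $|\Omega_{ij}|\le\re^\ell$, so $\|\Omega\|\le N\re^\ell$. This gives $\|\dot M\|\le2\varepsilon$ and $\|\ddot M\|\le2\varepsilon^2$. By Lemma \ref{lemres}(a),
\[
	\|\dot R\|=\|R\dot MR\|\le2\varepsilon,\qquad
	\|\ddot R\|=\|2R\dot MR\dot MR-R\ddot MR\|\le10\varepsilon^2.
\]
By Lemma \ref{lemres}(b), $\ddot h$ is a fixed linear combination of traces of words, each containing either one $\ddot R$ or two $\dot R$. Each of these traces is at most $10N\chi_N^{\,n+3m+2}\varepsilon^2$ in absolute value.
\end{proof}

\subsection{A lower bound on contracted distances}

For the signs $\sigma_i=\sgn(x_i-x_*)$, Eq.~\eqref{DX} shows that $\Phi_i=\re^{-\chi_iD_i(x_*)}$ at the point $(x_*,0)$. To use Lemma \ref{lemremove} we therefore need to know how negative $D_i$ can be.

\begin{lemma}[Contracted distances]\label{lemdist}
For every rod vector $\bs x$, every $i$ and every $x_*\in\R$,
\[
	\chi_iD_i(x_*)\ge\chi_i\dist(x_*,\bs x)-4\ell.
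\]
\end{lemma}

The proof is in Section \ref{ssecproofdist}.

\section{Main results}\label{secresults}

\subsection{Assumptions at large $N$}

As in \cite{Doyon}, a soliton gas is a sequence $\bar N\mapsto(N,\bs\chi,\bs y)$ with $N\le\bar N$. The constants in the two assumptions below are called their {\em data}. Every $\Or(\cdot)$ is uniform over gases with given data and over fluid cells. It may depend on the order of the derivative, the observable, the test function and the chosen scaling. The symbol $\Or(N^{-\infty})$ means $\Or(N^{-a})$ for every $a$.

\begin{assum}[Spectral parameters]\label{asssp}
There are $0<\chi_*<C$, $A>0$, $\alpha>0$ and $\beta\in[0,\alpha/2]$ such that, with $\eta=\alpha/2$ and for all $\bar N$,
\[
	\chi_*\le\chi_i\le C\bar N^\beta,\qquad |\chi_i-\chi_j|\ge\re^{-A\bar N^{\eta}}\quad(i\ne j).
\]
\end{assum}

This is \cite[Assumption 4.1]{Doyon}. It implies
\begin{equation}\label{ellbound}
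	\re^\ell\le2C\bar N^\beta\re^{A\bar N^\eta}\qquad(N\geq2).
\end{equation}
The second assumption is needed only in Section \ref{ssecfc}, where $\bar N=N$.

\begin{assum}[Imprecision]\label{assimp}
There are $B\ge1$, $V\ge2$ and $\mu,\omega\ge0$ such that, for all $N$, $i$, $x_*$ and all $d\ge BN^{\eta+\mu}$,
\begin{equation}\label{imp}
	|x_i-x_*|>VN^\omega d\quad\Longrightarrow\quad D_i(x_*)\ge d.
\end{equation}
\end{assum}

This follows from \cite[Assumption 4.4]{Doyon}, which requires $x_i^{\rm right}-x_i^{\rm left}\le VN^\omega d$ for the same $d$, where
\[
	x_i^{\rm left}=\sup\{x:X_i(z)\ge z+d\ \ \forall z<x\},\qquad
	x_i^{\rm right}=\inf\{x:X_i(z)\le z-d\ \ \forall z>x\}.
\]
Indeed $X_i(x_i)=x_i$ by \eqref{sbe}, so $x_i\in[x_i^{\rm left},x_i^{\rm right}]$. A point $x_*$ as in \eqref{imp} then lies outside this interval, and \eqref{DX} gives $D_i(x_*)\ge d$. It also follows from the condition that the gas stay away from a condensate, \cite[Assumption 4.5]{Doyon}, which gives $D_i(x_*)\ge2|x_i-x_*|/(VN^\omega)$ as soon as $|x_i-x_*|\ge BVN^{\eta+\mu+\omega}$.

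\subsection{Local form of the field}

\begin{theorem}[Local form]\label{theolocal}
Under Assumption \ref{asssp}, for all $n,m\ge0$ there are $C_{n,m},q_{n,m}>0$, depending only on $n,m$ and the data, such that the following holds for every $\bar N$. Let $x_*\in I$ and $L\ge0$ satisfy $D_i(x_*)\ge L/2$ for all $i$ with $x_i\notin I$. Then
\begin{equation}\label{local}
	\big|\p_x^n\p_t^m(u-u')(x,t)\big|\le C_{n,m}\bar N^{q_{n,m}}
	\exp\big((10A+20)\bar N^{\alpha/2}-\chi_*L\big)
\end{equation}
for $|x-x_*|\le C^{-1}\bar N^{\eta-\beta}$ and $|t|\le C^{-3}\bar N^{\eta-3\beta}$. If $L$ is a fixed positive multiple of $\bar N^\gamma$ with $\gamma>\alpha/2$, the right-hand side is $\Or(\bar N^{-\infty})$.
\end{theorem}

The proof is in Section \ref{ssecproofmain}.

\subsection{Size and spatial extent of the field}

\begin{corol}[Size and extent]\label{corolextent}
For every multi-soliton field with rod vector $\bs x$, and every $n\ge0$,
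\begin{align}
	|\p_x^nu(x,t)|&\le(n+1)!\,(4\chi_N)^{n+2}&&(x,t\in\R),\label{size}\\
	|\p_x^nu(x)|&\le c_{n,0}\,\chi_N^{n+2}N^3\exp\big(18\ell-2\chi_1\dist(x,\bs x)\big)
	&&(x\notin\{x_1,\dots,x_N\}).\label{extent}
\end{align}
\end{corol}

\begin{proof}
The first bound is Lemma \ref{lemres}(c). For the second, apply Theorem \ref{main} with $x_*=x$, $t=0$ and $I=\{x\}$, so that $u'=0$. Then bound the minimum in \eqref{mainineq} by Lemma \ref{lemdist}.
\end{proof}

\subsection{Fluid-cell averages and weak limits}\label{ssecfc}

In this subsection $\bar N=N$, and Assumptions \ref{asssp} and \ref{assimp} hold. Set
\begin{equation}
	d=\max\{B,19A/\chi_*\}\,N^{\eta+\mu},\qquad \Delta=VN^\omega d.
\end{equation}

\begin{corol}[Quasiparticle criterion]\label{corolcrit}
For every $n\ge0$,
\begin{align}
	\p_x^n(u-u')(x)&=\Or(N^{-\infty})
	&&\text{uniformly for } I_-+\Delta\le x\le I_+-\Delta,\label{inside}\\
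	\re^{\chi_*\dist(x,I)}\,\p_x^nu'(x)&=\Or(N^{-\infty})
	&&\text{uniformly for } \dist(x,I)\ge\Delta.\label{outside}
\end{align}
\end{corol}

\begin{proof}
For $x$ as in \eqref{inside}, each removed soliton has $|x_i-x|>\Delta$, so $D_i(x)\ge d$ by \eqref{imp}. Theorem \ref{main} with $x_*=x$, together with \eqref{ellbound}, bounds the left-hand side by a fixed power of $N$ times $\Or(\re^{10AN^\eta-2\chi_*d})$. For \eqref{outside}, apply \eqref{extent} to $u'$, whose rod vector $\bs x_s$ has all its entries in $I$. Since $\Delta\ge d$, the bound is a fixed power of $N$ times $\Or(\re^{18AN^\eta-\chi_*d})$. Both exponents are at most $-AN^\eta$.
\end{proof}

A {\em local observable} is $F[u]=F(u,\p_xu,\dots,\p_x^nu)$, where $F:\R^{n+1}\to\R$ vanishes at the origin and is of one of two kinds.
\begin{itemize}
\item[] {\em Case I:} $F$ is bounded and Lipschitz. We then put $r=0$.
\item[] {\em Case II:} $F$ is a polynomial. Then $r$ is its degree, $\p_x^ju$ being given degree $j+2$.
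\end{itemize}
In both cases define
\begin{equation}
	\lambda_r=\frac\alpha2+\mu+\omega+r\beta.
\end{equation}

\begin{theorem}[Fluid-cell means]\label{theofc}
For every local observable and every fluid cell,
\begin{equation}\label{fc}
	\int_I\dd x\,F[u]-\int_\R\dd x\,F[u']=\Or(N^{\lambda_r})+|I|\,\Or(N^{-\infty}).
\end{equation}
In particular, if $|I|=N^\lambda$ with $\lambda>\lambda_r$, the left-hand side divided by $|I|$ tends to $0$. For $F=\mathtt P_k$, the second integral equals $\sum_{i:x_i\in I}\chi_i^{2k+1}$.
\end{theorem}

\begin{theorem}[Weak limit of conserved densities]\label{theoweak}
Let $r$ be the degree of $\mathtt P_k$ and let $\Lambda>\lambda_r$. For every Schwartz function $f$,
\begin{equation}\label{weak}
	\int_\R\dd x\,f(x)\,\mathtt P_k[u](N^\Lambda x)
	-\frac1{N^\Lambda}\sum_{i=1}^Nf(x_i/N^\Lambda)\,\chi_i^{2k+1}
	=\Or(N^{\lambda_r-\Lambda})\longrightarrow0.
\end{equation}
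\end{theorem}

These are proved in Sections \ref{ssecprooffc} and \ref{ssecproofweak}.

\section{Discussion}\label{secdisc}

\subsection{Comparison of the statements}

The table lists the quantities in which the statements of \cite[Sec.~4]{Doyon} differ from ours. In its first two rows, the constant $E>0$ and the exponents $\mu,\nu\geq0$ involve a density hypothesis, \cite[Assumption 4.3]{Doyon}, which we do not make.

\begin{center}\small
\begin{tabular}{llll}
\toprule
In \cite{Doyon} & Quantity & There & Here\\
\midrule
Thm 4.9 & loss in the exponent & $E\bar N^{\alpha+\mu+\nu}$ & $(10A+20)\bar N^{\alpha/2}$\\
Cor 4.10 & loss in the exponent & $E\bar N^{\alpha+\mu+\nu}$ & $18A\bar N^{\alpha/2}$\\
Cors 4.11, 4.14 & growth per derivative & $\bar N^{\alpha+5\beta+\mu+2\omega}$ & $\bar N^\beta$\\
Cors 4.12, 4.13 & boundary layer & $N^{\alpha+2\beta+\mu+2\omega}$ & $N^{\alpha/2+\mu+\omega}$\\
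Thm 4.15, Case I & threshold for $\lambda$ & $\alpha+2\beta+\mu+2\omega$ & $\lambda_0$\\
Thm 4.15, Case II & threshold for $\lambda$ & $(1{+}r)\alpha+(2{+}5r)\beta+r\mu+(2{+}2r)\omega$ & $\lambda_r$\\
Thm 4.16 & threshold for $\Lambda$ & $(1{+}2r)\alpha+(2{+}10r)\beta+2r\mu+(2{+}4r)\omega$ & $\lambda_r$\\
\bottomrule
\end{tabular}
\end{center}

In the first four rows our entry is the smaller one once $\bar N$ exceeds a value depending only on the data, whatever the value of $E$. In the last three it is always smaller, since $r\ge2$ for a non-zero polynomial without constant term.

Two further points complete the comparison. In \cite[Cor 4.10]{Doyon} decay is measured from the core $[\min_iX_i^-,\max_iX_i^+]$. By \eqref{sbe} the core contains every $x_i$, so \eqref{extent} gives at least as much decay. The $n$-dependent prefactor in \cite[Cors 4.11, 4.14]{Doyon} is at least $(n+1)!\,T^{n+2}$, with $T$ a constant to be chosen, and \eqref{size} allows $T=4C$. Each of the listed statements therefore follows from ours.

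\subsection{Where the simplification comes from}

The bound $\|R\|\le1$ replaces the mollification and Fourier analysis of the logarithmic energy in \cite[Sec.~6.3]{Doyon}, as well as the estimate of the sum over subsets of solitons. Eq.~\eqref{riccati} replaces the comparison of Fa\`a di Bruno expansions. Negative contracted distances are dealt with once, in Lemma \ref{lemdist}.

Moreover, Theorem \ref{main} holds for every rod vector, so it applies to the projected field as it stands. There is then no need to count solitons, to show that assumptions survive projection, or to locate the core of the projected field. The magnifying-glass vectors, regular points and auxiliary measures of imprecision of \cite[Sec.~3]{Doyon} play no role.

\section{Proofs}\label{secproofs}

\subsection{Contracted distances}\label{ssecproofdist}

\begin{proof}[Proof of Lemma \ref{lemdist}]
We use two elementary properties of $g$.
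\begin{itemize}
\item[(g1)] $p\mapsto g(p,q)$ vanishes at $0$, tends to $0$ at infinity, and is convex on $[0,q)$ and on $(q,\infty)$. Indeed its second derivative is $(p-q)^{-2}-(p+q)^{-2}\geq0$.
\item[(g2)] For $p,q>0$, $g(p,q)=\log\coth(\delta/2)$ with $\delta=|\log p-\log q|$. This is a decreasing convex function of $\delta>0$, its derivative being $-1/\sinh\delta$.
\end{itemize}
Write $\chi=\chi_i$. Let $z_1<\dots<z_n$ be the positions of the solitons in the sum \eqref{D}, and $\kappa_1,\dots,\kappa_n$ their spectral parameters. The case $n=0$ is trivial. Otherwise $\ell>0$ and $|x_i-x_*|\ge z_n-z_1+\dist(x_*,\bs x)$, so it suffices to prove
\begin{equation}\label{goal}
	\sum_{j=1}^ng(\chi,\kappa_j)\le\chi\,(z_n-z_1)+4\ell.
\end{equation}
For $1\le j<n$ put $U_j(p)=p\,(z_{j+1}-z_j)-g(p,\kappa_j)$. The $z_j$ are consecutive positions, so \eqref{sep} reads
\begin{equation}\label{tails}
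	\sum_{j=k}^{l-1}U_j(\kappa_l)\ge0\qquad(1\le k<l\le n).
\end{equation}
We shall transfer these inequalities from the points $\kappa_l$ to the point $\chi$ by averaging.

Choose $T>\chi_N$ so large that $g(\chi,T)\le\ell$ and $U_j(T)\ge0$ for all $j$. For $0\le j<n$, let $a_j<\chi<b_j$ be the two neighbours of $\chi$ in the set $\{0,\kappa_{j+1},\dots,\kappa_n,T\}$. Let $\pi_j$ be the probability measure on $\{a_j,b_j\}$ with mean $\chi$. Define
\[
	\Gamma_j=g(\chi,a_j)+g(\chi,b_j)\in[0,2\ell],\qquad
	G_j=\int g(p,\kappa_j)\,\pi_j(\dd p)\ge0\quad(j\ge1).
\]

{\em Step 1: averaging.} Fix $l$. The weight $\pi_j(\{\kappa_l\})$ is non-decreasing in $j$ for $1\le j<l$. Indeed, once $\kappa_l$ is a neighbour of $\chi$ it remains one in this range, while the other neighbour can only move away from $\chi$. This weight is therefore a non-negative combination of the indicators of $\{j\ge k\}$, $1\le k<l$, and \eqref{tails} gives
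\[
	\sum_{j=1}^{l-1}\pi_j(\{\kappa_l\})\,U_j(\kappa_l)\ge0.
\]
Sum over $l$, and add the contributions of the points $0$ and $T$, where $U_j\ge0$. We obtain $\sum_{j=1}^{n-1}\int U_j\,\dd\pi_j\ge0$. Since each $\pi_j$ has mean $\chi$, this says
\begin{equation}\label{step1}
	\sum_{j=1}^{n-1}G_j\le\chi\,(z_n-z_1).
\end{equation}

{\em Step 2: convexity.} We claim that
\begin{equation}\label{step2}
	g(\chi,\kappa_j)\le G_j+2(\Gamma_{j-1}-\Gamma_j)\qquad(1\le j<n).
\end{equation}
If $\kappa_j\notin[a_j,b_j]$, then $\Gamma_{j-1}=\Gamma_j$, and \eqref{step2} is Jensen's inequality, by (g1).

Otherwise let $c\in\{a_j,b_j\}$ be the endpoint on the same side of $\chi$ as $\kappa_j$. Then $\Gamma_{j-1}-\Gamma_j=g(\chi,\kappa_j)-g(\chi,c)$, and the claim becomes $G_j\ge2g(\chi,c)-g(\chi,\kappa_j)$. This is obvious if $c=0$. If $c>0$, let $\kappa'=c^2/\kappa_j$ be the mirror image of $\kappa_j$ in $c$ on the logarithmic scale. It lies outside $[a_j,b_j]$, and $g(p,\kappa_j)\ge g(p,\kappa')$ for all $p\in[a_j,b_j]$ by the monotonicity in (g2). Jensen's inequality, followed by the convexity in (g2), gives
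\[
	G_j\ge\int g(p,\kappa')\,\pi_j(\dd p)\ge g(\chi,\kappa')\ge2g(\chi,c)-g(\chi,\kappa_j).
\]

Finally, sum \eqref{step2} over $j$ and use \eqref{step1}:
\[
	\sum_{j=1}^{n-1}g(\chi,\kappa_j)\le\chi\,(z_n-z_1)+2\Gamma_0-2\Gamma_{n-1}.
\]
Here $\Gamma_0\le2\ell$, and $g(\chi,\kappa_n)\le\Gamma_{n-1}$ because $\kappa_n\in\{a_{n-1},b_{n-1}\}$. This proves \eqref{goal}.
\end{proof}

\subsection{Main inequality and local form}\label{ssecproofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\sigma_i=\sgn(x_i-x_*)$ and $s=\{i:x_i\in I\}$. Since $x_*\in I$, the sets $s_\pm$ of Lemma \ref{lemremove} are those of the fluid-cell projection. By \eqref{DX} and \eqref{data},
\[
	\Phi_i=\re^{k_i(x-x_*-v_it)-\chi_iD_i(x_*)}\le\re^{\rho-\chi_iD_i(x_*)}.
\]
By Lemma \ref{lemdist}, every $\Phi_i$ is at most $\re^{\rho+4\ell}$. Hence
\[
	\varepsilon\le N\exp\Big(5\ell+2\rho-\min_{i\notin s}\chi_iD_i(x_*)\Big),
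\]
and Lemma \ref{lemremove} gives \eqref{mainineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theolocal}]
In the stated region $\rho\le5\bar N^\eta$, and $2\chi_iD_i(x_*)\ge\chi_*L$ for $x_i\notin I$. Insert these bounds in \eqref{mainineq}, together with \eqref{ellbound}, $N\le\bar N$ and $\chi_N\le C\bar N^\beta$.
\end{proof}

\subsection{Fluid-cell means}\label{ssecprooffc}

\begin{proof}[Proof of Theorem \ref{theofc}]
By \eqref{size}, $\p_x^ju$ and $\p_x^ju'$ are $\Or(N^{(j+2)\beta})$ on the whole line. So $F$ is only evaluated on a box about the origin on which its supremum and its Lipschitz constant are $\Or(N^{r\beta})$. The left-hand side of \eqref{fc} is the integral over $\R$ of $\mathbf 1_IF[u]-F[u']$, which we split into three parts.
\begin{itemize}
\item The set $I_-+\Delta\le x\le I_+-\Delta$, possibly empty, contributes $|I|\,\Or(N^{-\infty})$ by \eqref{inside}.
\item The set $\dist(x,I)\ge\Delta$ contributes $\Or(N^{-\infty})$ by \eqref{outside} and $F(\bs 0)=0$.
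\item The rest has length at most $4\Delta$, and contributes $\Or(\Delta N^{r\beta})=\Or(N^{\lambda_r})$.
\end{itemize}
This proves \eqref{fc}. The last statement of the theorem is \eqref{trace} applied to $u'$.
\end{proof}

\subsection{Weak limits}\label{ssecproofweak}

\begin{proof}[Proof of Theorem \ref{theoweak}]
Consider the finite signed measure and the function
\[
	\zeta=\mathtt P_k[u](x)\,\dd x-\sum_i\chi_i^{2k+1}\delta_{x_i},\qquad
	Z(z)=\zeta\big((-\infty,N^\Lambda z]\big)-\zeta\big((-\infty,0]\big).
\]
Theorem \ref{theofc} gives $\zeta(I)=\Or(N^{\lambda_r})+|I|\,\Or(N^{-\infty})$ for all compact intervals, single points included. The same bound then holds for bounded half-open intervals, so $Z(z)=(1+|z|)\,\Or(N^{\lambda_r})$ uniformly in $z$. Integrating by parts, the left-hand side of \eqref{weak} is
\[
	N^{-\Lambda}\int_\R f(x/N^\Lambda)\,\zeta(\dd x)
	=-N^{-\Lambda}\int_\R\dd z\,f'(z)Z(z)=\Or(N^{\lambda_r-\Lambda}).\qedhere
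\]
\end{proof}

\section{Conclusion}\label{secconclu}

The relation between KdV rods and the KdV field rests on two properties of the scattering shift. It comes from a Cauchy matrix, which makes the centred resolvent a contraction. It also has the convexity properties (g1) and (g2), which keep contracted distances from becoming very negative. Neither property involves the density of the gas. A density hypothesis enters at one place only, in the proof of \eqref{inside}, where it turns distance in space into contracted distance. We have not addressed whether that hypothesis persists under time evolution, or whether Theorem \ref{theoweak} holds without it.

\end{document}
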